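# Limit operators without symmetry: exact Fredholm theory for Toeplitz algebras on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagger proved that an operator in the Toeplitz algebra over the unit ball is Fredholm if and only if all its limit operators are invertible. He later extended this to bounded symmetric domains. We prove it on every bounded convex domain, with no assumption on the boundary. We also prove it on $\mathbb C$-convex, strongly pseudoconvex and homogeneous domains, on finite type domains in $\mathbb C^2$, and on Teichmüller spaces. The conclusion is sharpened as well: the norms of an operator and of its inverse in the Calkin algebra are exactly the maxima of the corresponding norms for its limit operators. For $p\ne2$ this is new even on the disc.

## 1. Introduction

### Previous results

Let $A$ belong to the Toeplitz algebra on the weighted Bergman space $A^p_\nu$ of the unit ball $\mathbb B\subset\mathbb C^n$. Suárez [S] and Mitkovski–Suárez–Wick [MSW] characterized compactness of $A$ by the Berezin transform. Hagger [H1] proved, for $1<p<\infty$, that $A$ is Fredholm if and only if all its limit operators are invertible. In [H2] he extended both results to band-dominated operators on irreducible bounded symmetric domains of type $(r,a,b)$, in the range
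$$1+\frac{(r-1)a}{2(\nu+1)}<p<1+\frac{2(\nu+1)}{(r-1)a}. \tag{1}$$

Fulsche–Hagger [FH] treated Fock spaces. Hagger–Seifert [HS] gave an axiomatic version for metric measure spaces equipped with shifts. Špakula–Willett [SW] need no shifts, but work on $\ell^p$ of a discrete space.

For domains without symmetries, Wang–Xia [WX] proved the compactness criterion on smooth strongly pseudoconvex domains when $p=2$. The recent preprint [T] studies essential norms and Schatten classes of Toeplitz operators on $A^2$ of domains with bounded intrinsic geometry. I know of no limit operator Fredholm criterion for the full Toeplitz algebra of a non-homogeneous domain.

For $p\neq2$, the essential norm is determined in [MSW, H1, FH] only up to constants. Hagger [H1, §6] asks whether it equals the supremum of the norms of the limit operators, and whether that supremum is attained.

### Setting

Let $\Omega\subset\mathbb C^n$ be a bounded domain. Let $K=K_\Omega$ be its Bergman kernel on the diagonal, $d$ its Bergman distance, and $B(z,R)$ the $d$-balls. Put
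$$d\mu=K^{-s}\,dV,\qquad L^p=L^p(\mu),\qquad A^p=A^p_s(\Omega)=L^p\cap\mathcal O(\Omega).$$
On the ball, $s=\nu/(n+1)$ gives the standard weights. Let $P:L^2\to A^2$ be the orthogonal projection.

Call $p$ *allowed* if $p=2$, or if $p$ is an interior point of the interval of exponents in $(1,\infty)$ for which $P$ is bounded. Let $q$ be the conjugate exponent. Put $E=PL^p$, which is the closure of $A^2\cap A^p$ in $A^p$. We have $E=A^p$ if $p\ge2$, and for all allowed $p$ if $\Omega$ is convex (§6). The Toeplitz algebra $\mathfrak T$ is the closed algebra generated by the operators $T_bf=P(bf)$ on $E$, with $b\in L^\infty$.

For an operator $T$ on $L^p$, put
$$\eta_T(t)=\sup\{\|[T,h]\| : h:\Omega\to[-1,1]\text{ is $t$-Lipschitz for }d\}.$$
Call $T$ *quasi-local* if $\eta_T(t)\to0$ as $t\to0$. Let $\mathcal A$ be the algebra of operators $A$ on $E$ for which $AP$ is quasi-local.

A *direction* is an ultrafilter $x$ on $\Omega$ containing no $d$-bounded set. A bounded family $(f_z)_{z\in\Omega}$ in $L^p$ is *tight* along $x$ if
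$$\lim_{R\to\infty}\lim_x\|1_{\Omega\setminus B(z,R)}f_z\|=0 .$$
Let $E_x$ be the space of tight families in $E$, with norm $\lim_x\|f_z\|$, modulo null families. The *limit operator* of $A\in\mathcal A$ is
$$A_x[f_z]=[Af_z].$$
Directions with $E_x=0$, if any, are ignored. Theorem 3 describes $E_x$ and $A_x$ concretely.

A metric space has *asymptotic dimension* at most $N-1$ if, for every $r$, it has a cover by sets of uniformly bounded diameter that can be coloured with $N$ colours so that distinct sets of one colour are more than $r$ apart.

Following Zimmer [Z1], $\Omega$ has *bounded intrinsic geometry* if it carries a complete Kähler metric with bounded curvature and positive injectivity radius, together with a $C^2$ function whose gradient is bounded and whose Levi form is comparable to the metric.

### Results

**Theorem 1.** *Assume one of the following.*

* **(A)** *$\Omega$ is any bounded convex or $\mathbb C$-convex domain, $s\ge0$, and $p$ is allowed.*
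* **(B)** *$\Omega$ has bounded intrinsic geometry, $(\Omega,d)$ has finite asymptotic dimension, $s\geq0$, and $p$ is allowed.*
* **(C)** *$E=A^p_\nu$ is one of the spaces in [H1, H2]. On the ball this means any $\nu>-1$ and $1<p<\infty$.*

*Then $\mathfrak T\subset\mathcal A$, and every $A\in\mathcal A$ satisfies the following.*

**(a)** *$A$ is Fredholm if and only if every $A_x$ is invertible. Hence $\operatorname{sp}_{\rm ess}A=\bigcup_x\operatorname{sp}A_x$.*

**(b)** *$A$ has finite-dimensional kernel and closed range if and only if every $A_x$ is bounded below. Its range has finite codimension if and only if every $A_x$ is surjective.*

**(c)** *Let $[A]$ be the class of $A$ modulo compact operators. Then*
$$\|[A]\|=\max_x\|A_x\|,\qquad\text{and}\qquad \|[A]^{-1}\|=\max_x\|A_x^{-1}\|\ \text{ if $A$ is Fredholm}.$$

**(d)** *Let $k_z$ be the reproducing kernel of $A^2$. Then $A$ is compact if and only if $\widetilde A(z):=\langle Ak_z,k_z\rangle/K(z)^{1+s}\to0$ as $z\to\partial\Omega$. For $s=0$, $\widetilde A$ is the Berezin transform.*

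Case (A) rests on the following result.

**Theorem 2.** *If $\Omega\subset\mathbb C^n$ is bounded and $\mathbb C$-convex, then $(\Omega,d)$ has asymptotic dimension at most $n^2+2n$. For each $s\ge0$, all $p$ in a neighbourhood of $2$ are allowed.*

Case (B) also contains the domains below. They have bounded intrinsic geometry by [Z1, §2], so $d$ is comparable to the Kobayashi distance.

* Strongly pseudoconvex domains, and smooth pseudoconvex finite type domains in $\mathbb C^2$. They are Gromov hyperbolic [BB, Fi] with bounded growth, so their asymptotic dimension is finite [R].
* Bounded homogeneous domains, whose asymptotic dimension is finite by [CG].
* Teichmüller spaces, whose asymptotic dimension is finite by [BBF].

For $s=0$, every $p\in(1,\infty)$ is allowed on smooth strongly pseudoconvex domains [PS] and on smooth convex domains of finite type [MS]. On general convex domains some restriction is necessary, since $P$ can be unbounded on $L^p$ [BeB]. We do not treat possible endpoints of the interval of boundedness.

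**Theorem 3.**

**(i)** *In case (C), let $U_z$ be the isometric involution of $A^p_\nu$ induced by the symmetry exchanging $0$ and $z$. Then $A_x$ is isometrically equivalent to the strong limit $\lim_xU_zAU_z$, the limit operator of [H2].*

**(ii)** *In case (A), let $\Omega$ be convex. There are affine maps $G_z$ with $G_z(0)=z$ such that, along each direction $x$, the domains $G_z^{-1}\Omega$ converge to a convex domain $D_x$ containing no complex line. Rescaling by $G_z$ identifies $E_x$ isometrically with $A^p_s(D_x)$. It identifies $(T_b)_x$ with the Toeplitz operator on $D_x$ whose symbol is the weak-$*$ limit $b_x=\lim_x b\circ G_z$.*

The limit operators of [H1] are $A_xC_x$, where $C_x$ is invertible and independent of $A$ (see [H2, §4]). So Theorem 1 contains the Fredholm theorems of [H1] and [H2]. It also covers symmetric domains for which the range (1) is empty, such as unweighted Lie balls of dimension at least four.

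Part (c) answers both of Hagger's questions affirmatively in the normalization of [H2]. The normalization matters. On the ball one computes $(C_x1)(w)=(1-\langle w,\zeta\rangle)^{(\nu+n+1)(1-2/p)}$, where $\zeta=\lim_xz$. For $p\ne2$ this is nonconstant and equals $1$ at the origin, so $\|C_x\|>1=\|[I]\|$.

## 2. An abstract limit operator theorem

In this section $(\Omega,d)$ is any proper metric space of finite asymptotic dimension, with a base point $o$ and a Radon measure $\mu$, and $1<p<\infty$. We assume only:

**(H)** $P$ is a quasi-local projection on $L^p$ with infinite-dimensional range $E$, and $1_YP$ and $P1_Y$ are compact for bounded Borel sets $Y$.

We prove (a), (b) and (c) under this hypothesis. Localization by slowly varying partitions is standard in this subject [LS, SW, HS]. The commutator form of quasi-locality and the averaging over signs below are in the spirit of [ST].

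Quasi-local operators form a norm-closed algebra containing all multiplication operators, and their adjoints are quasi-local on $L^q$. In particular, $\mathfrak T\subset\mathcal A$.

They also preserve tightness. Indeed, let $h:\Omega\to[0,1]$ be $t$-Lipschitz, equal to $0$ on $B(z,R)$ and to $1$ off $B(z,R+1/t)$. Then
$$\|hTf_z\|\le\|T\|\|hf_z\|+\eta_T(t)\|f_z\|.$$
Hence $A_x$ is well defined. The space $E_x$ is a closed subspace of an ultrapower of $L^p$, so it is uniformly convex and reflexive.

**Lemma 4.** *For each $m\in\mathbb N$ there are a number $R_m$ and countably many continuous functions $\varphi_j^m\geq0$, with supports of diameter less than $R_m$, such that $\sum_j(\varphi^m_j)^p=1$. They can be chosen so that, for every quasi-local $T$,*
$$\lim_{m\to\infty}\ \sup_{\|f\|\le1}\ \sum_j\|[T,\varphi_j^m]f\|^p=0.$$

*Proof.* Take a uniformly bounded cover $(Y_j)$ with $N$ colours and separation $6m$. It is locally finite by properness. Put
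$$\theta_j=\Big(1-\frac{d(\cdot,Y_j)}m\Big)_+,\qquad \varphi_j=\frac{\theta_j}{(\sum_i\theta_i^p)^{1/p}},\qquad \psi_j=\min\Big\{1,\Big(2-\frac{d(\cdot,Y_j)}m\Big)_+\Big\}.$$
Each $\varphi_j$ is $3N/m$-Lipschitz. Since $\varphi_j\psi_j=\varphi_j$,
$$[T,\varphi_j]=[T,\varphi_j]\psi_j+\varphi_j[T,\psi_j].$$

Let $\eta=\eta_T(3N/m)$, and let $j$ range over finitely many indices of one colour. The $\psi_j$ then have disjoint supports, so $\sum_j\|[T,\varphi_j]\psi_jf\|^p\le\eta^p\|f\|^p$. With independent random signs $\varepsilon_j$,
$$\sum_j\varphi_j[T,\psi_j]=\mathbb E\,\Big(\sum_j\varepsilon_j\varphi_j\Big)\Big[T,\sum_j\varepsilon_j\psi_j\Big].$$
This operator has norm at most $\eta$, because $\sum\varepsilon_j\psi_j$ is $2/m$-Lipschitz. By disjointness of supports, $\sum_j\|\varphi_j[T,\psi_j]f\|^p\le\eta^p\|f\|^p$. Now sum over the $N$ colours. ∎

A bounded sequence $(f_k)$ in $L^p$ *escapes* if $\|1_Yf_k\|\to0$ for every bounded $Y$. Escaping sequences are weakly null. By (H), weakly null sequences in $E$ escape. So $P$ and all bounded operators on $E$ preserve escaping sequences.

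For a bounded operator $A$ on $E$, consider all limits $\lim\|Af_k\|$ along escaping sequences of unit vectors in $E$. They form a nonempty bounded set, which is closed by a diagonal argument. Let $\alpha(A)$ be its maximum and $\beta(A)$ its minimum.

**Lemma 5.** *Let $A$ be any bounded operator on $E$.*

1. *$\|[A]\|=\alpha(A)$.*
2. *$A$ has finite-dimensional kernel and closed range if and only if $\beta(A)>0$.*
3. *If $A$ is Fredholm, then $\|[A]^{-1}\|=1/\beta(A)$.*

*Proof.* (1) Compact perturbations do not change $\alpha$, so $\alpha(A)\le\|[A]\|$. Conversely, put $h_m=\min\{1,(d(o,\cdot)/m-1)_+\}$. By (H), the operator $f\mapsto AP(h_mf)$ on $E$ is a compact perturbation of $A$. For any unit vectors $f_m\in E$, the sequence
$$g_m=P(h_mf_m)=h_mf_m+[P,h_m]f_m$$
escapes, and $\|g_m\|\le1+\eta_P(1/m)$. Thus $\limsup\|Ag_m\|\le\alpha(A)$. Choosing $f_m$ to nearly attain the norms of the perturbed operators gives $\|[A]\|\le\alpha(A)$.

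(2) If $A$ has finite-dimensional kernel and closed range, then $\|f\|\le C\|Af\|+\|Ff\|$ for some finite-rank $F$. Hence $\beta(A)>0$.

Conversely, let $\beta(A)>0$. Suppose $(f_k)$ is bounded and $Af_k\to0$. A subsequence converges weakly to some $f\in\ker A$. Since $f_k-f$ escapes and $A(f_k-f)\to0$, it converges in norm. So $\ker A$ is finite-dimensional, and $A$ is bounded below on a closed complement.

(3) Let $A^\sharp$ be an inverse of $A$ modulo compact operators. A sequence realizing $\beta(A)$ gives $1=\lim\|A^\sharp Af_k\|\le\alpha(A^\sharp)\beta(A)$. A sequence realizing $\alpha(A^\sharp)$ gives $1=\lim\|AA^\sharp f_k\|\ge\beta(A)\alpha(A^\sharp)$. Apply (1) to $A^\sharp$. ∎

Write $\operatorname{low}(A_x)=\inf_{\|\xi\|=1}\|A_x\xi\|$. On sequence spaces, attainment of the extrema below is due to Lindner–Seidel [LS] and Hagger–Lindner–Seidel [HLS]. We replace their repeated shifting by a probabilistic selection. This needs no symmetry, and it keeps the test vectors close to $E$, so no factor $\|P\|$ is lost.

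**Proposition 6.** *For $A\in\mathcal A$, we have $\alpha(A)=\max_x\|A_x\|$ and $\beta(A)=\min_x\operatorname{low}(A_x)$.*

*Proof.* Write $\alpha=\alpha(A)$ and $\beta=\beta(A)$. If $\xi=[f_z]\in E_x$ is a unit vector, tightness gives $\lim_x\|1_Yf_z\|=0$ for bounded $Y$. So we can extract from $(f_z)$ an escaping sequence along which $\|f_z\|\to1$ and $\|Af_z\|\to\|A_x\xi\|$. Hence $\beta\le\|A_x\xi\|\le\alpha$.

Fix $c\in\{\alpha,\beta\}$. It remains to find one direction $x$ and vectors $\xi_i\in E_x$ with $\|\xi_i\|\to1$ and $\|A_x\xi_i\|\to c$.

Choose an escaping unit sequence $f_k\in E$ with $\|Af_k\|\to c$, and put $T=AP$. Call a unit vector $u\in L^p$ *$\varepsilon$-good* if
$$\|u-Pu\|\le\varepsilon\quad\text{and}\quad\big|\|Tu\|-c\big|\le\varepsilon.$$
Let $u_{m,k}$ be the random unit vector equal to $\varphi_j^mf_k/\|\varphi_j^mf_k\|$ with probability $\|\varphi_j^mf_k\|^p$.

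*Step 1. For each $\varepsilon>0$ there is $m$ such that $\Pr(u_{m,k}\text{ is not $\varepsilon$-good})<\varepsilon$ for all large $k$.*

Suppose not. For each $m$ choose $k_m\ge m$ such that this probability is at least $\varepsilon$ and $\|1_{B(o,m+R_m)}f_{k_m}\|^p\le1/m$. Put $u_m=u_{m,k_m}$ and $X_m=\|Tu_m\|^p$. Then $u_m$ vanishes on $B(o,m)$ with probability at least $1-1/m$. Lemma 4 and Minkowski's inequality give
$$\mathbb E\|u_m-Pu_m\|^p=\sum_j\|[P,\varphi^m_j]f_{k_m}\|^p\to0,\qquad \mathbb EX_m=\sum_j\|T\varphi_j^mf_{k_m}\|^p\to c^p.$$

For each $\delta>0$ there is $l$ with the following property: every unit vector $u$ that vanishes on $B(o,l)$ and has $\|u-Pu\|\le1/l$ satisfies
$$\beta^p-\delta\le\|Tu\|^p\le\alpha^p+\delta.$$
Otherwise the normalized projections of counterexamples would form an escaping sequence contradicting the definition of $\alpha$ or $\beta$.

So the uniformly bounded variables $X_m$ lie in $[\beta^p-\delta,\alpha^p+\delta]$ with probability tending to $1$. Since $c$ is $\alpha$ or $\beta$, one of $\mathbb E(X_m-c^p)_+$ and $\mathbb E(X_m-c^p)_-$ tends to $0$. Their difference tends to $0$, so both do. Thus $u_m$ is $\varepsilon$-good with probability tending to $1$, a contradiction.

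*Step 2. One centre serves all scales.*

For $i\geq1$, let $m_i$ be given by Step 1 for $\varepsilon_i=2^{-i-1}$. Given $l$, take $k$ so large that the bound of Step 1 holds for all $i\le l$ and $\|1_{B(o,l)}f_k\|^p<1/2$. Let $I_i$ be the set of $j$ for which $\varphi_j^{m_i}f_k$ is zero or its normalization is not $\varepsilon_i$-good. The function
$$H=1_{B(o,l)}+\sum_{i\le l}\sum_{j\in I_i}(\varphi_j^{m_i})^p$$
satisfies $\int H|f_k|^p\,d\mu<1$. So $H(z_l)<1$ at some point $z_l$.

Then $d(o,z_l)\ge l$. Also, for each $i\le l$ there is $j\notin I_i$ with $\varphi_j^{m_i}(z_l)>0$. This gives an $\varepsilon_i$-good vector $v_{i,l}$ supported in $B(z_l,R_{m_i})$.

Pass to a subsequence of distinct points $z_l$, and let $x$ be a nonprincipal ultrafilter concentrated on it. This is a direction. For fixed $i$, the family $z_l\mapsto v_{i,l}$ ($l\geq i$), extended by zero, is tight. Hence $\xi_i=[Pv_{i,l}]$ lies in $E_x$. It satisfies $|\|\xi_i\|-1|\le\varepsilon_i$ and $|\|A_x\xi_i\|-c|\le\varepsilon_i$. ∎

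**Proof of (a)–(c) under (H).** The first half of (b) follows from Lemma 5 and Proposition 6.

For the second half, note that $P^*$ satisfies (H) on $L^q$. Its range $E'$ is dual to $E$, and the adjoint of $A$ is $A'=(AP)^*|_{E'}$. The operator $A'P^*=(AP)^*$ is quasi-local.

Pair $E_x$ with $E'_x$ by $\lim_x\langle f_z,g_z\rangle$. If $[f_z]\in E_x$ is a unit vector, then $g_z=P^*(|f_z|^{p-2}f_z)$ is tight. Its class has norm at most $\|P\|$ and pairs with $[f_z]$ to $1$. The same holds with the two spaces exchanged. By reflexivity, $E'_x$ is isomorphic to the dual of $E_x$, and $(A')_x$ is the adjoint of $A_x$. Applying the first half of (b) to $A'$ proves the second half.

Part (a) follows from (b). Part (c) follows from Lemma 5 and Proposition 6, since $\|A_x^{-1}\|=1/\operatorname{low}(A_x)$ for invertible $A_x$. ∎

## 3. The Bergman projection is quasi-local

Let $\Omega$ be a bounded domain with bounded intrinsic geometry. Write $|\cdot|_\Omega$ for lengths in the Bergman metric. We use the following results of Zimmer [Z1], collected in [Z2, §§2–3]. The constants do not depend on $z$.

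**(Z1)** The Bergman metric is complete and comparable to the Kobayashi metric. The number of $\rho$-separated points in a ball of radius $R$ is bounded in terms of $\rho$ and $R$.

**(Z2)** There are holomorphic embeddings $\Phi_z:\mathbb B\to\Omega$ with $\Phi_z(0)=z$ that pull the Bergman metric back to metrics uniformly comparable to the Euclidean one. With $J_z=\det\Phi_z'$, we have $(K\circ\Phi_z)|J_z|^2\asymp1$ on $\mathbb B$.

**(Z3)** If $s\ge0$ and $F\in L^2$ is locally Lipschitz, then $\|F-PF\|_2^2\le C\int|\bar\partial F|_\Omega^2\,d\mu$. This is the Donnelly–Fefferman estimate with the plurisubharmonic weight $s\log K$.

The sets $V_z=\Phi_z(\mathbb B)$ have uniformly bounded diameter. Fix $\rho>0$ with $B(z,2\rho)\subset\Phi_z(\frac12\mathbb B)$ for all $z$. Fix branches of $\log J_z$ and put $W_z^rf=(f\circ\Phi_z)J_z^{2(1+s)/r}$. By (Z2),
$$\|W_z^rf\|_{L^r(\mathbb B,dV)}\asymp\|1_{V_z}f\|_r. \tag{2}$$

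**Proposition 7.** *Let $s\ge0$. Then $P$ is quasi-local on $L^p$ for every allowed $p$. If $\log K$ is Lipschitz for $d$, then all $p$ near $2$ are allowed.*

*Proof.* Let $(z_j)$ be a maximal $\rho$-separated set. The sets $V_j=V_{z_j}$ have bounded overlap. Hence any operators with $T_j=1_{V_j}T_j1_{V_j}$ satisfy
$$\Big\|\sum_jT_j\Big\|_{L^r\to L^r}\le C\sup_j\|T_j\|_{L^r\to L^r}. \tag{3}$$
Let $P_{\mathbb B}$ be the unweighted Bergman projection of the ball. Put
$$W_j=W^2_{z_j},\qquad S_j=W_j^*(I-P_{\mathbb B})W_j,\qquad S=\sum_jS_j.$$
By (2) and (3), $S$ is a bounded positive operator on $L^2$, and it vanishes on $A^2$. It is quasi-local, by (3) applied to $[S,h]=\sum_j[S_j,h-h(z_j)]$.

We claim that $S$ has a spectral gap:
$$\|f-Pf\|_2^2\le C\langle Sf,f\rangle. \tag{4}$$
We glue local holomorphic approximations, as in the theory of Hankel operators (cf. [Z2]). Define $f_j\in\mathcal O(V_j)$ by $W_jf_j=P_{\mathbb B}W_jf$. Then
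$$\langle Sf,f\rangle\asymp\sum_j\int_{V_j}|f-f_j|^2d\mu.$$
Normalize the functions $(2\rho-d(\cdot,z_j))_+$ to a partition of unity $(\chi_j)$. The $\chi_j$ are uniformly Lipschitz and compactly supported in $V_j$. For $F=\sum\chi_jf_j$,
$$F-f=\sum_j\chi_j(f_j-f),\qquad \bar\partial F=\sum_j(f_j-f)\,\bar\partial\chi_j .$$
By bounded overlap, both have squared $L^2$ norm at most $C\langle Sf,f\rangle$. Now (Z3) gives (4).

Put $M=I-S/\|S\|$. By (4), $\|M^k-P\|_{L^2\to L^2}\le\theta^k$ for some $\theta<1$. So $P$ is quasi-local on $L^2$.

If $p\ne2$ is allowed, it lies strictly between $2$ and some $r$ for which $P$ is bounded on $L^r$. For $|h|\le1$ we have $\|[P,h]\|_{L^r\to L^r}\le2\|P\|_{L^r\to L^r}$. Riesz–Thorin interpolation then gives quasi-locality on $L^p$.

Finally, suppose $\log K$ is Lipschitz. By (Z2), $|J_{z_j}|\asymp a_j:=|J_{z_j}(0)|$ on $\mathbb B$. Thus, pointwise,
$$|W_jf|\asymp a_j^{1+s}|f\circ\Phi_{z_j}|,\qquad |(W_j^*g)\circ\Phi_{z_j}|\asymp a_j^{-1-s}|g|.$$
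Also, the density of $\mu$ in the chart $\Phi_{z_j}$ is comparable to the constant $a_j^{2+2s}$. Since $P_{\mathbb B}$ is bounded on $L^4(\mathbb B)$, the $S_j$ are uniformly bounded on $L^4$. By (3), $M$ is bounded on $L^4$.

So $M^{k+1}-M^k$ has norm at most $2\theta^k$ on $L^2$ and at most $C^{k+1}$ on $L^4$. By interpolation, its norms on $L^p$ are summable for $p>2$ close to $2$. Hence $P=\lim M^k$ is bounded on these spaces, and by duality for the conjugate exponents. ∎

**Proof of Theorem 1(a)–(c) in cases (B) and (C).** We verify (H). In case (B), $P$ is quasi-local by Proposition 7. In case (C), $P$ is band-dominated [H1, Theorem 7], band-dominated operators are quasi-local [H1, Lemma 12], and the asymptotic dimension is finite [CG].

In both cases $E$ contains the polynomials. For bounded $Y$, Montel's theorem shows that $1_YP$ is compact on $L^p$ and on $L^q$. By duality, $P1_Y$ is compact too. ∎

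## 4. $\mathbb C$-convex domains

A domain is $\mathbb C$-convex if its nonempty intersections with complex lines are connected and simply connected. Convex domains are examples. Let $\Omega$ be bounded and $\mathbb C$-convex. It has bounded intrinsic geometry, and $\log K$ is Lipschitz [Z1, §2 and Proposition 4.12]. Proposition 7 therefore gives the second assertion of Theorem 2.

We now prove the first assertion, which makes (A) a special case of (B). The idea is to map $\Omega$ into the affine group. We then use the observation of Benjamini–Schramm–Timár [BST] that asymptotic dimension pulls back under coarsely Lipschitz maps with uniformly finite fibres.

Let $\mathcal L$ be the set of nonconstant complex affine functions with no zero in $\Omega$. We use two standard facts [APS, §2.3]. Every point outside $\Omega$ is a zero of some $\ell\in\mathcal L$, and each $\ell(\Omega)$ is simply connected. Write $\ell'$ for the linear part of $\ell$, and put
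$$\|v\|_z=\sup_{\ell\in\mathcal L}\frac{|\ell'(v)|}{|\ell(z)|}.$$

By the first fact, $\|v\|_z<1$ implies $z+v\in\Omega$. So $\|\cdot\|_z$ is a norm. Using the disc $\zeta\mapsto z+2\zeta(w-z)$ and (Z1), we get a constant $C_1$ such that
$$\|w-z\|_z\le\tfrac12\ \Longrightarrow\ d(z,w)\le C_1. \tag{5}$$

By the second fact and Koebe's quarter theorem, $|\ell'(v)|/|\ell(z)|$ is at most four times the Kobayashi length of $v$ at $z$. So all the functions $\log|\ell|$ are $C_0$-Lipschitz for $d$, with one constant $C_0$. It follows that
$$\|v\|_w\le e^{C_0d(z,w)}\|v\|_z,\qquad \|w-z\|_z=\sup_\ell\Big|\frac{\ell(w)}{\ell(z)}-1\Big|\le1+e^{C_0d(z,w)}. \tag{6}$$

By John's theorem, choose complex linear maps $L_z$ with $|v|/\sqrt n\le\|L_zv\|_z\le|v|$. Define $G_z(v)=z+L_zv$, an element of the complex affine group $\mathrm{Aff}$. Then $G_z(\mathbb B)\subset\Omega$, and
$$G_z^{-1}G_w(v)=L_z^{-1}(w-z)+L_z^{-1}L_wv.$$
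By (6), the translation part, the linear part and its inverse are bounded in terms of $d(z,w)$. Thus, for every $r$,
$$\{G_z^{-1}G_w:d(z,w)\le r\}\ \text{ is relatively compact in }\mathrm{Aff}. \tag{7}$$

Give $\mathrm{Aff}$ a left-invariant Riemannian metric. By [CG], the asymptotic dimension of a connected Lie group is the codimension of a maximal compact subgroup. For $\mathrm{Aff}$ this is $n^2+2n$.

Let $Z\subset\Omega$ be a maximal set with mutual distances greater than $C_1$. It is coarsely dense, so it has the same asymptotic dimension as $\Omega$. For distinct $z,w\in Z$, (5) gives
$$|G_z^{-1}G_w(0)|\ge\|w-z\|_z>\tfrac12.$$
So the elements $G_z$, $z\in Z$, are uniformly separated. By comparing Haar volumes, a subset of $\mathrm{Aff}$ of diameter at most $R$ contains at most $N(R)<\infty$ of them.

Fix $r$. By (7) there is $r'$ such that $d(z,w)\le r$ implies $d_{\rm Aff}(G_z,G_w)\le r'$. Cover $\mathrm{Aff}$ by sets of diameter at most some $R$, with $n^2+2n+1$ colours and separation $r'$. Their preimages in $Z$ have at most $N(R)$ points each. Preimages of distinct sets of one colour are more than $r$ apart.

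Split each preimage into the classes of points joined within it by chains with steps at most $r$. These classes have diameter at most $rN(R)$, and distinct classes of one colour are more than $r$ apart. This proves Theorem 2, and with it Theorem 1(a)–(c) in case (A). ∎

## 5. The Berezin transform

We prove Theorem 1(d). Properties (Z1), (Z2) and (2) hold in all three cases. Fix a direction $x$.

**Lemma 8.** *If $[f_z]\in E_x$ and $\lim_xW_z^pf_z=0$ pointwise on $\frac12\mathbb B$, then $[f_z]=0$.*

*Proof.* Call a family of points $(w_z)$ *null* if $\lim_x\|1_{B(w_z,\rho)}f_z\|=0$. By (2) and Montel's theorem, the functions $W^p_{w_z}f_z$ always converge locally uniformly on $\mathbb B$ along $x$. So the hypothesis implies that the family $w_z=z$ is null.

If $(w_z)$ is null, the limit function vanishes near $0$, and hence on $\mathbb B$. Therefore $\lim_x\|1_{B(w_z,2\rho)}f_z\|=0$, and every family within distance $\rho$ of $(w_z)$ is null. Since $d$ is geodesic, every family with $\sup_z d(z,w_z)<\infty$ is null.

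By (Z1), $B(z,R)$ is covered by a bounded number of $\rho$-balls. So $\lim_x\|1_{B(z,R)}f_z\|=0$ for every $R$. Tightness finishes the proof. ∎

Let $\{r,r'\}=\{p,q\}$ and $u\in\frac12\mathbb B$. The mean of $W_z^{r'}g$ over $u+\frac14\mathbb B$ has the form $\langle g,\sigma^r_{z,u}\rangle$. Here $\sigma^r_{z,u}$ is bounded and compactly supported in $V_z$, and $\|\sigma^r_{z,u}\|_r\le C$ by (2). Hence
$$e^r_{z,u}:=P\sigma^r_{z,u}=\overline{J_z(u)^{2(1+s)/r'}}\;k_{\Phi_z(u)}$$
is a tight family in $PL^r$. It satisfies $\langle g,e^r_{z,u}\rangle=(W^{r'}_zg)(u)$ for $g\in PL^{r'}$. In particular $k_z\in E\cap E'$, so $\widetilde A$ is defined.

Put $\xi_u=[e^p_{z,u}]\in E_x$ and $\xi'_v=[e^q_{z,v}]\in E'_x$. By Lemma 8, the $\xi'_v$ separate the points of $E_x$. By Lemma 8 for $E'_x$ and duality, the $\xi_u$ span a dense subspace of $E_x$.

The function $F(v,u)=\langle A_x\xi_u,\xi'_v\rangle$ is holomorphic in $(v,\bar u)$, being a limit of uniformly bounded functions of this kind. By (Z2),
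$$|F(u,u)|\asymp\lim_x|\widetilde A(\Phi_z(u))|.$$

If $\widetilde A$ vanishes at the boundary, then $F$ vanishes on the diagonal, and hence identically. So $A_x=0$ for every $x$, and $A$ is compact by (c). Conversely, if $A$ is compact, then every $A_x$ is zero. Taking $u=0$ gives $\lim_x\widetilde A=0$ in every direction. ∎

## 6. Identification of the limit operators

**Proof of Theorem 3(i).** The isometry $U_z$ carries the mass of a function on $B(0,R)$ to $B(z,R)$. So $f\mapsto[U_zf]$ is an isometry from $A^p_\nu$ into $E_x$.

If $(f_z)$ is tight, then $U_zf_z$ converges along $x$ locally uniformly by Montel's theorem, and in norm by tightness. Hence the isometry is onto, with inverse $[f_z]\mapsto\lim_xU_zf_z$. It carries $A_x$ to $f\mapsto\lim_xU_zAU_zf$. Finally, the boundary points of the compactifications used in [H1, H2] are exactly the limits of directions. ∎

Before proving (ii) we record a fact about dilations. Let $D\ni0$ be convex with $K_D>0$, and put $f_\lambda(v)=f(\lambda v)$ for $0<\lambda<1$. Since $\lambda D\subset D$, we have $K_D(\lambda v)\le\lambda^{-2n}K_D(v)$. Thus $\|f_\lambda\|^p\le\lambda^{-2n(1+s)}\|f\|^p$ in $A^p_s(D)$. Together with pointwise convergence, this gives
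$$f_\lambda\to f\ \text{ in }A^p_s(D)\quad\text{as }\lambda\to1. \tag{8}$$
For bounded $D$ the functions $f_\lambda$ are bounded. This proves that $E=A^p$ on bounded convex domains.

**Proof of Theorem 3(ii).** Affine rescaling of convex domains goes back to Frankel [Fr]. We use the maps $G_z$ of §4 and put $\Omega_z=G_z^{-1}\Omega\supset\mathbb B$. "Almost all $z$" means all $z$ in a set belonging to $x$.

*Step 1: the limit domain.* Let $\gamma_z$ be the Minkowski functional of $\Omega_z$. These functionals are $1$-Lipschitz, so they converge locally uniformly along $x$ to a sublinear function $\gamma$. Put $D=D_x=\{\gamma<1\}$.

If $\zeta v\in\Omega_z$ for all $|\zeta|\le1$, then $\|L_zv\|_z\le1$, so $|v|\le\sqrt n$. Hence $\max_{|\zeta|=1}\gamma_z(\zeta v)\ge|v|/\sqrt n$. By Hahn–Banach, for every unit vector $v$ there is a complex linear functional $a$ with $\operatorname{Re}a\le\gamma_z$ and $|a(v)|\ge1/\sqrt n$.

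Apply this $n$ times, each time with $v$ in the common kernel of the earlier functionals. We get $a_{z,1},\dots,a_{z,n}$ of norm at most $1$, whose determinant has modulus at least $n^{-n/2}$, and with $\operatorname{Re}a_{z,i}<1$ on $\Omega_z$. Their limits have the same properties on $D$. So $D$ contains no complex line. Comparison with a product of half-planes gives
$$K_{\Omega_z}(v),\ K_D(v)\ \ge\ c(1+|v|)^{-2n}. \tag{9}$$

Put $B_z(R)=G_z^{-1}B(z,R)$. We need two inclusions.

**(I)** Every compact $Y\subset D$ lies in $B_z(R)$, for some $R$ and almost all $z$. Indeed, $\gamma_z\le1-\delta$ on $Y$ for some $\delta>0$ and almost all $z$. For $v\in Y$, the $\delta$-neighbourhood of the segment $[0,v]$ then lies in $\Omega_z$. So the segment has Kobayashi length at most $|v|/\delta$.

**(II)** For every $R$, some compact subset of $D$ contains $B_z(R)$ for almost all $z$. Indeed, $G_z^{-1}G_w(\mathbb B)\subset\Omega_z$. So by (7), the points of $B_z(R)$ are uniformly bounded and uniformly far from $\partial\Omega_z$. Hence $\gamma_z\le1-\delta(R)$ there, with $\delta(R)>0$.

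*Step 2: unweighted $L^2$ approximation.* Let $\mathcal G\subset A^2_0(D)$ be the subspace of locally uniform limits along $x$ of norm-bounded families $g_z\in A_0^2(\Omega_z)$.

Given $g\in A^2_0(D)$ and $t>0$, put $\chi_z(v)=(1-t\,d(z,G_zv))_+$. By (II), $\chi_zg$ has compact support in $\Omega_z\cap D$ for almost all $z$. Transporting (Z3) with $s=0$ by $G_z$ gives $g_z\in A^2_0(\Omega_z)$ with
$$\|g_z-\chi_zg\|_2\le Ct\|g\|_2,\qquad\text{and hence}\qquad\|g_z\|_2\le(1+Ct)\|g\|_2.$$
By (I), the limits $g^t=\lim_xg_z\in\mathcal G$ converge to $g$ locally uniformly as $t\to0$. They are bounded in norm, so they also converge weakly. Thus the subspace $\mathcal G$ is dense.

These approximants and the extremal definition of the Bergman kernel give $\lim_xK_{\Omega_z}\ge K_D$. Montel's theorem gives the reverse inequality. By Cauchy estimates, $K_{\Omega_z}\to K_D$ locally uniformly.

*Step 3: the isometry.* The map $\Gamma_zf=|\det L_z|^{2(1+s)/p}f\circ G_z$ is an isometry of $A^p_s(\Omega)$ onto $A^p_s(\Omega_z)$. Define
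$$\iota[f_z]=\lim_x\Gamma_zf_z,$$
the limit being locally uniform on $D$. By (I) and (II), a bounded family $(f_z)$ is tight exactly when the mass of $\Gamma_zf_z$ outside a large compact subset of $D$ is small along $x$. Since the weights converge locally uniformly, $\iota:E_x\to A^p_s(D)$ is an isometry. In particular, its range is closed.

*Step 4: surjectivity.* Fix an integer $k>n$ with $kp-2ns\ge2n+1$. For $\varepsilon>0$ put
$$h_{z,\varepsilon}=\prod_{i=1}^n\big(1+\varepsilon(1-a_{z,i})\big)^{-k},\qquad h_\varepsilon=\lim_xh_{z,\varepsilon}.$$
On $\Omega_z$ and $D$ respectively, these functions are bounded by $\min\{1,C_\varepsilon(1+|v|)^{-k}\}$. Also $h_\varepsilon\to1$ pointwise as $\varepsilon\to0$.

Let $g=\lim_xg_z\in\mathcal G$ and $0<\lambda<1$. Since $\lambda\Omega_z+(1-\lambda)\mathbb B\subset\Omega_z$, we have $|g_z(\lambda v)|\le C_\lambda\|g_z\|_2$ on $\Omega_z$. By (9),
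$$|g_z(\lambda v)h_{z,\varepsilon}(v)|^pK_{\Omega_z}(v)^{-s}\le C(1+|v|)^{-2n-1}\qquad(v\in\Omega_z).$$
Because $\gamma_z\to\gamma$ locally uniformly, the mass outside the compact set $\{|v|\le R,\ \gamma\le1-\delta\}$ is small along $x$ when $R$ is large and $\delta$ is small. So this family corresponds to a tight one, and $g_\lambda h_\varepsilon$ lies in the range of $\iota$.

The same estimate shows that $g\mapsto g_\lambda h_\varepsilon$ is continuous from $A^2_0(D)$ to $A^p_s(D)$. Since $\mathcal G$ is dense, $g_\lambda h_\varepsilon$ lies in the range for every $g\in A^2_0(D)$.

Now let $f\in A^p_s(D)$. The kernel $K_D$ is bounded on $\lambda D+\frac{1-\lambda}2\mathbb B$, so $f_\lambda$ is bounded by the sub-mean value inequality. Hence $g=f_\lambda h_\varepsilon\in A^2_0(D)$, and $f_{\lambda^2}\,(h_\varepsilon)_\lambda\,h_\varepsilon$ lies in the range. Let $\varepsilon\to0$, using dominated convergence. Then let $\lambda\to1$, using (8). This shows that $f$ lies in the range.

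*Step 5: Toeplitz operators.* Apply Steps 3 and 4 to both $p$ and $q$. Let $f=\iota[f_z]\in A^p_s(D)$ and $g=\iota[g_z]\in A^q_s(D)$. Tightness and locally uniform convergence give
$$\lim_x\langle T_bf_z,g_z\rangle=\lim_x\int_\Omega bf_z\overline{g_z}\,d\mu=\int_Db_x\,f\bar g\,K_D^{-s}\,dV.$$
Taking $b=1$ shows that the duality between $E_x$ and $E'_x$ is the integral pairing on $D$. For general $b$, the formula says that $\iota(T_b)_x\iota^{-1}$ is the operator defined by the Toeplitz form with symbol $b_x$. ∎

In particular, for every bounded convex domain, every allowed $p$ and every $b\in L^\infty(\Omega)$,
$$\operatorname{sp}_{\rm ess}\big(T_b\text{ on }A^p_s(\Omega)\big)=\bigcup_x\operatorname{sp}\big(T_{b_x}\text{ on }A^p_s(D_x)\big).$$

## References

[APS] M. Andersson, M. Passare, R. Sigurdsson, *Complex Convexity and Analytic Functionals*, Birkhäuser, 2004.

[BB] Z. Balogh, M. Bonk, Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains, *Comment. Math. Helv.* 75 (2000).

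[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, *Publ. Math. IHÉS* 122 (2015).

[BeB] D. Békollé, A. Bonami, Estimates for the Bergman and Szegő projections in two symmetric domains of $\mathbb C^n$, *Colloq. Math.* 68 (1995).

[BST] I. Benjamini, O. Schramm, Á. Timár, On the separation profile of infinite graphs, *Groups Geom. Dyn.* 6 (2012).

[CG] G. Carlsson, B. Goldfarb, On homological coherence of discrete groups, *J. Algebra* 276 (2004).

[FH] R. Fulsche, R. Hagger, Fredholmness of Toeplitz operators on the Fock space, arXiv:1709.01457.

[Fi] M. Fiacchi, Gromov hyperbolicity of pseudoconvex finite type domains in $\mathbb C^2$, *Math. Ann.* 382 (2022).

[Fr] S. Frankel, Complex geometry of convex domains that cover varieties, *Acta Math.* 163 (1989).

[H1] R. Hagger, The essential spectrum of Toeplitz operators on the unit ball, arXiv:1705.04553.

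[H2] R. Hagger, Limit operators, compactness and essential spectra on bounded symmetric domains, arXiv:1801.08442.

[HLS] R. Hagger, M. Lindner, M. Seidel, Essential pseudospectra and essential norms of band-dominated operators, *J. Math. Anal. Appl.* 437 (2016).

[HS] R. Hagger, C. Seifert, Limit operators techniques on general metric measure spaces of bounded geometry, arXiv:1908.01985.

[LS] M. Lindner, M. Seidel, An affirmative answer to a core issue on limit operators, *J. Funct. Anal.* 267 (2014).

[MS] J. McNeal, E. Stein, Mapping properties of the Bergman projection on convex domains of finite type, *Duke Math. J.* 73 (1994).

[MSW] M. Mitkovski, D. Suárez, B. Wick, The essential norm of operators on $A^p_\alpha(\mathbb B_n)$, *Integral Equations Operator Theory* 75 (2013).

[PS] D. Phong, E. Stein, Estimates for the Bergman and Szegő projections on strongly pseudo-convex domains, *Duke Math. J.* 44 (1977).

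[R] J. Roe, Hyperbolic groups have finite asymptotic dimension, *Proc. Amer. Math. Soc.* 133 (2005).

[S] D. Suárez, The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$, *Indiana Univ. Math. J.* 56 (2007).

[ST] J. Špakula, A. Tikuisis, Relative commutant pictures of Roe algebras, *Comm. Math. Phys.* 365 (2019).

[SW] J. Špakula, R. Willett, A metric approach to limit operators, *Trans. Amer. Math. Soc.* 369 (2017).

[T] *Toeplitz operators on Bergman spaces of bounded domains with bounded intrinsic geometry*, arXiv:2612.14332.

[WX] Y. Wang, J. Xia, Essential commutants on strongly pseudo-convex domains, arXiv:2107.09819.

[Z1] A. Zimmer, Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry, arXiv:2008.05953.

[Z2] A. Zimmer, Hankel operators on domains with bounded intrinsic geometry, arXiv:2105.15011.
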